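\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\jb{\langle v \rangle}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\sR{\mathsf{R}}
\newcommand\sS{\mathsf{S}}
\newcommand\sX{\mathsf{X}}
\newcommand\sV{\mathsf{V}}
\newcommand\sB{\mathsf{B}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Specular reflection in $C^{1,\alpha}$ domains]{The sharp range of $S_p$ regularity for kinetic Fokker-Planck equations with specular reflection in $C^{1,\alpha}$ domains}
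\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(\alpha,p)$ for which solutions to the kinetic Fokker-Planck equation with specular reflection satisfy the maximal $L_p$ estimate up to the boundary, locally in velocity, in every bounded $C^{1,\alpha}$ domain. The estimate holds if and only if either $\alpha>1/2$ and $p(2-3\alpha)<2$, or $\alpha=1/2$ and $p\le 2$. The diffusion matrix may be measurable in time and need not have any symmetry at the boundary. For $\alpha>1/2$ we also obtain global weighted estimates and the H\"older continuity of the velocity gradient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main results}

\subsection{Introduction}
Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded domain with outward unit normal $n_x$, and let $R_xv=v-2(v\cdot n_x)n_x$. This paper concerns the problem
\begin{equation}\label{eq}
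\begin{aligned}
&Lf:=Yf-\nabla_v\cdot(a\nabla_vf)+b\cdot\nabla_vf=g,\qquad Y=\partial_t+v\cdot\nabla_x,\\
&f(t,x,v)=f(t,x,R_xv),\qquad x\in\partial\Omega .
\end{aligned}
\end{equation}
We ask how smooth $\partial\Omega$ has to be in order that $g\in L_p$ imply $Yf,D_v^2f\in L_p$ up to the boundary, that is, $f\in S_p$.

Dong, Guo, and Yastrzhembskiy \cite{DGY} proved $S_p$ regularity for $p=2$ and $p>14$ in $C^3$ domains of $\bR^3$, when $a$ is the identity or the Landau matrix. They flatten the boundary as in \cite{GHJO}, reflect the solution, and apply the whole space theory of \cite{DY}. This requires a symmetry of $a$ at the boundary and produces a drift containing the curvature of $\partial\Omega$. Silvestre \cite{Si} and Zhu \cite{Zh} used reflection to prove H\"older continuity for measurable coefficients. Ros-Oton and Weidner \cite{RW} obtained the optimal kinetic $C^{4,1}$ regularity in $C^{4,1/2}$ domains for sufficiently smooth coefficients. For other boundary conditions, see \cite{KW1,KW2,OW}. Below $C^{1,1}$, Valentini \cite{Va} studied weak solutions to the stationary equation, and Niebel and Valentini \cite{NV} showed that $C^{1,1/2}$ is the threshold for the natural trace inequality with bounded velocities. We are not aware of any $S_p$ estimate for \eqref{eq} in domains of unbounded curvature.

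We answer the question completely in the scale of $C^{1,\alpha}$ domains. The $S_p$ estimate on bounded sets of velocities holds in all such domains exactly for the following $p\in(1,\infty)$:
\[
\begin{array}{c|c|c|c}
0<\alpha<\frac12&\alpha=\frac12&\frac12<\alpha<\frac23&\frac23\le\alpha\le1\\[2pt]\hline
\rule{0pt}{12pt}\text{none}&p\le2&p<\frac{2}{2-3\alpha}&\text{all}
\end{array}
\]
Thus $C^3$ can be replaced by $C^{1,1/2}$ for $p=2$, and by $C^{1,2/3}$ for all $p$ at once, and neither exponent can be lowered. The critical value of $p$ jumps from $4$ to $2$ at $\alpha=1/2$.

The results are stated in Section \ref{S:main}, and the ideas are described in Section \ref{S:method}. Section \ref{S:weak} deals with weak solutions, Section \ref{S:reg} with their regularity, and Section \ref{S:sharp} with the counterexamples. The interior theory is collected in Appendix \ref{App}.

\subsection{Notation}
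\begin{itemize}
\item \textit{Sets.} We write $z=(t,x,v)$, $x=(x',x_d)$, $\jb=(1+|v|^2)^{1/2}$, and
\begin{gather*}
\Sigma=\bR\times\Omega\times\bR^d,\quad \Sigma^T=\Sigma\cap\{0<t<T\},\quad \Gamma=\partial\Sigma,\\
\Gamma_\pm=\Gamma\cap\{\pm v\cdot n_x>0\},\quad \Sigma_k(M)=\Sigma\cap\{|t|<k,\ ||v|-M|<k\}.
\end{gather*}
The map $Rz=(t,x,R_xv)$ preserves the measure $d\mu=|v\cdot n_x|\,dt\,dS_x\,dv$ on $\Gamma$. We set $\sR=\operatorname{diag}(1,\dots,1,-1)$.

\item \textit{Kinetic geometry.} Let $\nu=4d+2$ and
\begin{gather*}
z_0\circ z=(t_0+t,x_0+x+tv_0,v_0+v),\quad \sS_rz=(r^2t,r^3x,rv),\\
\|z\|=\max\{|t|^{1/2},|x|^{1/3},|v|\},\quad Q_r=\{\|z\|<r\},\quad Q_r(z_0)=z_0\circ Q_r .
\end{gather*}
One has $\|z_0\circ z\|\le\|z_0\|+\|z\|$, $\|z^{-1}\|\le2\|z\|$, and $|Q_r|=r^\nu|Q_1|$.

\item \textit{Function spaces.} We set
\begin{gather*}
\|f\|_{S_p(G)}=\||f|+|\nabla_vf|+|D_v^2f|+|Yf|\|_{L_p(G)},\\
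\|f\|_{C^\gamma_{\rm kin}(G)}=\sup_G|f|+\sup_{z\ne\zeta\in G}\frac{|f(z)-f(\zeta)|}{\|\zeta^{-1}\circ z\|^\gamma}.
\end{gather*}
The second norm controls the $L_\infty C^{\gamma/3,\gamma}_{x,v}$ norm used in \cite{DGY}.

\item \textit{Domains.} If $\Omega$ is a $C^{1,\alpha}$ domain, there are $H,r_\Omega>0$ with the following property. For each $x_0\in\partial\Omega$, in orthonormal coordinates with $x_0=0$ and $n_{x_0}=-e_d$, the domain coincides in $B_{r_\Omega}$ with $\{x_d>\varphi(x')\}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$, and $[\nabla\varphi]_{C^\alpha}\le H$.

\item \textit{Constants.} The letter $N$ stands for various positive constants.
\end{itemize}

\subsection{Main results}\label{S:main}

\begin{assumption}\label{A}
The coefficients are measurable on $\bR^{1+2d}$, and $a$ is symmetric. For some $\delta,K>0$ and a modulus of continuity $\omega$,
\[
\delta I\le a\le\delta^{-1}I,\quad |\nabla_va|+|b|\le K,\quad |a(t,x,v)-a(t,y,v)|\le\omega(|x-y|).
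\]
\end{assumption}

\begin{definition}
Let $G=\Sigma_k(M)$ or $G=\Sigma\cap\{t<T\}$. A function $f$ is a \emph{finite energy weak solution} to \eqref{eq} in $G$ if $f,\nabla_vf,g\in L_2(G)$, $Lf=g$ in distributions, and the trace of $f$ (Lemma \ref{L:green}) satisfies $f=f\circ R$ $\mu$-a.e.\ on the corresponding part of $\Gamma$. It is a solution in $\Sigma^T$ with zero initial data if its extension by zero is a solution in $\Sigma\cap\{t<T\}$.
\end{definition}

Unlike in \cite{DGY}, the trace is not required to be bounded.

\begin{definition}
A pair $(\alpha,p)\in(0,1]\times(1,\infty)$ is \emph{admissible} if either
\[
\alpha>1/2\ \text{ and }\ p(2-3\alpha)<2,\qquad\text{or}\qquad\alpha=1/2\ \text{ and }\ p\le2 .
\]
We put $m=2(1+\alpha)/(2\alpha-1)$ if $\alpha>1/2$, and $m=0$ if $\alpha=1/2$.
\end{definition}

\begin{theorem}[Regularity of finite energy weak solutions]\label{T1}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $M\ge0$, and let Assumption \ref{A} hold. Let $f$ be a finite energy weak solution in $\Sigma_2(M)$ with $f,g\in L_p(\Sigma_2(M))$.

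$(i)$ If $(\alpha,p)$ is admissible, then $f\in S_p(\Sigma_1(M))$, and
\begin{equation}\label{main}
\|f\|_{S_p(\Sigma_1(M))}\le N\big(\|g\|_{L_p(\Sigma_2(M))}+(1+M)^m\|f\|_{L_p(\Sigma_2(M))}\big).
\end{equation}
Here $N=N(d,\alpha,p,\delta,K,\omega,\Omega)$ if $\alpha>1/2$. If $\alpha=1/2$, it also depends on $M$.

$(ii)$ Let $\alpha>1/2$, $p\in(\nu,\infty)$, and $\gamma:=1-\nu/p<3\alpha-1$. (The last inequality is automatic for admissible pairs.) Then the $C^\gamma_{\rm kin}(\Sigma_1(M))$ norms of $f$ and $\nabla_vf$ are bounded by the right-hand side of \eqref{main}.
\end{theorem}

\begin{theorem}[Sharpness]\label{T2}
Let $a=I$, $b=0$, and suppose that $(\alpha,p)\in(0,1]\times(1,\infty)$ is not admissible. Then there is a bounded $C^{1,\alpha}$ domain in which, for every $N$, the inequality
\[
\|D_v^2f\|_{L_p(\Sigma)}\le N\big(\|g\|_{L_p(\Sigma)}+\|f\|_{L_p(\Sigma)}\big)
\]
fails for some finite energy weak solution vanishing outside $\Sigma_1(1)$.
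\end{theorem}

\begin{theorem}[Unique solvability]\label{T3}
Let $(\alpha,p)$ be admissible with $\alpha>1/2$, let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $T>0$, $\theta\ge0$, and let Assumption \ref{A} hold. If $g\in L_2(\Sigma^T)$ and $\jb^{\theta+m}g\in L_p(\Sigma^T)$, then \eqref{eq} has a unique finite energy weak solution with zero initial data, and
\[
\|\jb^\theta f\|_{S_p(\Sigma^T)}\le N\|\jb^{\theta+m}g\|_{L_p(\Sigma^T)},\quad N=N(d,\alpha,p,\delta,K,\omega,\Omega,\theta,T).
\]
If $p>\nu$, the $C^{1-\nu/p}_{\rm kin}(\Sigma^T)$ norms of $f$ and $\nabla_vf$ obey the same bound.
\end{theorem}

\begin{remark}
Regular initial data $f_0$ satisfying the boundary condition are handled by passing to $f-f_0$, as in \cite{DGY}. For $p\ge2$, Theorem \ref{T2} and the closed graph theorem give a single $g\in L_p$ with bounded support whose solution is not in $S_p(\Sigma_1(1))$.
\end{remark}

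\begin{remark}
We make no claim of sharpness for large velocities. In $C^3$ domains with $a=I$, the statements of \cite{DGY} require fewer moments than Theorem \ref{T3}. For $\alpha=1/2$ we do not estimate the growth of $N$ in $M$. We also do not track the dependence on $\delta$, so for the linear Landau operator our results give estimates only on bounded sets of velocities.
\end{remark}

\section{Method of the proof}\label{S:method}

In a $C^{1,\alpha}$ domain the drift created by flattening is only a distribution, so we leave the boundary as it is. We estimate how well $f$ is approximated near $\Gamma$ by affine functions of $v$, and then sum the interior $S_p$ estimate over a Whitney covering. The boundary has kinetic codimension $2$, so an approximation of order $\beta>2-2/p$ is enough. Consider a cylinder $Q_r(z_0)$ with $z_0\in\Gamma$, and let $s=|v_0\cdot n_{x_0}|$.

\begin{enumerate}
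\item \textbf{Transversal scales $r\ll s$.} The cylinders at $z_0$ and $Rz_0$ can be glued into an interior one. The normal oscillates by about $(r^3/s)^\alpha$ there, which allows any $\beta<\min\{2,3\alpha\}$. This is the origin of the condition $p(2-3\alpha)<2$.

\item \textbf{Grazing scales $r\gg s$.} In the frame moving with velocity $v_0$, the boundary looks like a moving wall whose rescaled velocity is of order $r^{2\alpha-1}$. For $\alpha>1/2$ the limiting wall is at rest, and any $\beta<2$ is allowed. For $\alpha=1/2$ we get only some order $\beta_0>0$. This suffices for $p\le2$, because the grazing set has codimension $4$.

\item \textbf{Counterexamples.} For $p(2-3\alpha)\ge2$ the reflection of a smooth function need not be the trace of an $S_p$ function. The case $\alpha\le1/2$ reduces to a moving wall in one dimension. For $\alpha=1/2$ we build a wall out of piston strokes on many scales. Each stroke converts a difference in position into a difference in velocity, which keeps the solution oscillating down to the smallest scale.
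\end{enumerate}

Approximation by compactness is a classical device; see \cite{CC}. Ros-Oton and Weidner \cite{RW} brought it to kinetic boundary problems, together with the distinction between the two kinds of blow-up and the use of tangential difference quotients. A mollified normal velocity serves as a multiplier in \cite{NV}. The case $\alpha=1/2$ uses the truncation idea of De Giorgi. The mirror extension of \cite{GHJO,DGY} is applied here only to model problems. The arguments of Section \ref{S:weak} are standard (cf.\ \cite{Ca,Mi,Si,Zh,Va}) and are included because we need them in $C^1$ domains.

\section{Finite energy weak solutions}\label{S:weak}

We allow the domain to move. Let $\cD\subset\bR^{1+d}$ be an open set with $C^1$ boundary and outward normal $\mathbf n$. On $\Gamma=\partial\cD\times\bR^d$ we put $d\mu=|(1,v)\cdot\mathbf n|\,dS\,dv$ and $\Gamma_\pm=\{\pm(1,v)\cdot\mathbf n>0\}$. Points of $\Gamma_+$ are called outgoing, and points of $\Gamma_-$ incoming.

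\begin{lemma}\label{L:green}
Let $G\subset\bR^{1+2d}$ be open. Suppose that $Lf=g$ and $f,\nabla_vf,g\in L_2$ in $G\cap(\cD\times\bR^d)$. Then $f$ has a trace on $G\cap\Gamma_\pm$, whose $L_2(\mu)$ norm on each compact subset is controlled by the $L_2$ norms of $f,\nabla_vf,g$.

Let $\Theta\in C^1(\bR)$ have a Lipschitz, piecewise $C^1$ derivative, and let $\psi$ be Lipschitz with compact support in $G$. If $\Theta$ is bounded, or if $\psi|_\Gamma$ has compact support in $\Gamma_+\cup\Gamma_-$, then
\begin{equation}\label{green}
\begin{aligned}
&\int_{\Gamma_+}\Theta(f)\psi\,d\mu-\int_{\Gamma_-}\Theta(f)\psi\,d\mu+\int\Theta''(f)(a\nabla_vf\cdot\nabla_vf)\psi\,dz\\
&\quad=\int\Big(\Theta(f)Y\psi+\Theta'(f)\big[(g-b\cdot\nabla_vf)\psi-a\nabla_vf\cdot\nabla_v\psi\big]\Big)dz .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $Yf=F_0+\nabla_v\cdot F$ with $F_0,F\in L_2$. After localizing, translate $f$ in $(t,x)$ across $\partial\cD$ and mollify it in $(t,x)$. Both operations commute with $Y$ and $\nabla_v$. Then mollify in $v$ on a much smaller scale. This gives smooth $f_k$ with $Yf_k=F_{0,k}+\nabla_v\cdot F_k$ such that $f_k,\nabla_vf_k,F_{0,k},F_k$ converge in $L_2$ to $f,\nabla_vf,F_0,F$.

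The divergence theorem for $Y((f_k-f_j)^2\psi)$, with $\psi\ge0$ supported near a point of $\Gamma_\pm$, shows that the traces converge in $L_{2,\rm loc}(\Gamma_\pm)$. The same computation gives the stated bound. Now apply the divergence theorem to $Y(\Theta(f_k)\psi)$ and let $k\to\infty$. For bounded $\Theta$ the boundary terms converge by dominated convergence.
\end{proof}

\begin{remark}\label{R:trunc}
Let $T_j(\xi)=jT_1(\xi/j)$, where $T_1$ is smooth and odd, $0\le T_1'\le1$, $T_1(\xi)=\xi$ on $[0,1]$, and $T_1$ is constant on $[2,\infty)$. The functions $\Theta\circ T_j$ are bounded and have uniformly bounded second derivatives. Hence, if the difference of the two boundary terms is nonnegative for every $\Theta\circ T_j$, then \eqref{green} holds for $\Theta$ with these terms dropped and with $\le$ in place of $=$.
\end{remark}

\begin{lemma}\label{L:lions}
Let $\lambda\ge1+K^2/\delta$, $g\in L_2(\cD\times\bR^d)$, and $h\in L_2(\Gamma_-,\mu)$. There is $f$ with $(L+\lambda)f=g$, $f=h$ on $\Gamma_-$, and
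\[
\||f|+|\nabla_vf|\|_{L_2}\le N(\delta)\big(\|g\|_{L_2}+\|h\|_{L_2(\mu)}\big).
\]
If $\cD=\bR\times\Omega$ and $0\le\vartheta<1$, there is also a solution with $f,\nabla_vf\in L_2$ and $f=\vartheta f\circ R$ on $\Gamma_-$.
\end{lemma}

\begin{proof}
For pairs $(f,f_+)$ with $f,\nabla_vf\in L_2$, $f_+\in L_2(\Gamma_+,\mu)$, and for $\psi\in C_0^1(\bR^{1+2d})$, consider the form
\[
\int\big(-fY\psi+a\nabla_vf\cdot\nabla_v\psi+(b\cdot\nabla_vf+\lambda f)\psi\big)dz+\int_{\Gamma_+}f_+(\psi-\vartheta\psi\circ R)\,d\mu,
\]
where $\vartheta=0$ in the first case and $h=0$ in the second. At $(f,f_+)=(\psi,\psi|_{\Gamma_+})$ it is at least
$\frac\delta2\|\nabla_v\psi\|_{L_2}^2+\|\psi\|_{L_2}^2+\frac{1-\vartheta}2\|\psi\|^2_{L_2(\Gamma,\mu)}$.
By Lions' version of the Lax-Milgram lemma \cite[Ch.~III]{Li}, for some pair the form equals $\int g\psi\,dz+\int_{\Gamma_-}h\psi\,d\mu$ for all $\psi$. Comparison with \eqref{green} for $\Theta(\xi)=\xi$ identifies the traces.
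\end{proof}

\begin{proposition}\label{P:exist}
Let $\Omega$ be a bounded $C^1$ domain and $g\in L_2(\Sigma^T)$. Then \eqref{eq} has a unique finite energy weak solution with zero initial data. For $p\in(1,\infty)$ and $\theta\ge0$ it satisfies $\|\jb^\theta f\|_{L_p(\Sigma^T)}\le N\|\jb^\theta g\|_{L_p(\Sigma^T)}$.
\end{proposition}

\begin{proof}
Extend $g$ by zero. Multiplying by $e^{-\lambda t}$, we may replace $L$ with $L+\lambda$ for a large $\lambda$. Suppose that $f,\nabla_vf\in L_2$, $(L+\lambda)f=g$, and $f=\vartheta f\circ R$ on $\Gamma_-$ for $t<\tau$, where $0\le\vartheta\le1$. Define $\Theta$ by $\Theta''(\xi)=\min\{|\xi|^{p-2},j\}$ and $\Theta(0)=\Theta'(0)=0$. Uniformly in $j$,
\[
\Theta\le\xi\Theta',\qquad|\Theta'|^2\le N\Theta\Theta'',\qquad|\Theta'|^{p/(p-1)}\le N\Theta .
\]
Take $\psi=\chi(t)\min\{\jb,j\}^{\theta p}$, where $\chi\ge0$ is bounded, Lipschitz, nonincreasing, and vanishes near $\tau$. Cutoffs in $t$ and $|v|$ justify this choice, since $\Theta(f)\le jf^2$. As $\psi=\psi\circ R$, Remark \ref{R:trunc} gives
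\[
(\lambda-N)\int\Theta(f)\psi\,dz+\frac\delta2\int\Theta''(f)|\nabla_vf|^2\psi\,dz\le N\int|g|^p\psi\,dz .
\]
Letting $j\to\infty$ we get the weighted bound and uniqueness. For $p=2$ and $\theta=0$, the inequality also shows that the solutions of Lemma \ref{L:lions} vanish for $t<0$ and that their energy is bounded uniformly in $\vartheta$. The trace is weakly continuous by Lemma \ref{L:green}, so a weak limit as $\vartheta\uparrow1$ is a solution.
\end{proof}

\begin{lemma}[Mirror extension]\label{L:mirror}
Let $Lu=g$ and $u,\nabla_vu,g\in L_2$ in $Q_r\cap\{x_d>0\}$, and let the trace of $u$ be even in $v_d$. Extend $u$ and $g$ evenly under $(x,v)\mapsto(\sR x,\sR v)$. Then the equation holds in $Q_r$, with the coefficients $\sR a(t,\sR x,\sR v)\sR$ and $\sR b(t,\sR x,\sR v)$ for $x_d<0$.
\end{lemma}

\begin{proof}
For test functions vanishing near $\{x_d=v_d=0\}$, this follows from \eqref{green} with $\Theta(\xi)=\xi$. The restriction is removed by the cutoffs $\chi_\tau=\chi(x_d/\tau^2,v_d/\tau)$, where $\chi\in C_0^\infty(\bR^2)$ equals $1$ near $0$. Indeed, the $L_2(Q_r)$ norms of $\chi_\tau$, $Y\chi_\tau$, and $\nabla_v\chi_\tau$ are $O(\tau^{1/2})$.
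\end{proof}

\section{Regularity of the finite energy weak solutions}\label{S:reg}

Let $\alpha\ge1/2$ and let $f$ be as in Theorem \ref{T1}. We set $p_0=2$ if $p>2$, and $p_0=(1+p)/2$ if $p\le2$. Put $V=M+2$. With a small $\ep>0$ to be fixed later, let
\[
r_0=\ep V^{-m/2},\ \ \Lambda=H\quad\text{if }\alpha>1/2;\qquad r_0=\ep/V,\ \ \Lambda=HV^{3/2}\quad\text{if }\alpha=1/2 .
\]
In both cases
\begin{equation}\label{r0}
Vr_0\le\ep,\qquad HV^{1+\alpha}r_0^{2\alpha-1}\le\Lambda .
\end{equation}
All constants in this section, including $\ep$, may depend on $d,\alpha,p,\delta,K,\omega,\Omega$, and $\Lambda$, but not otherwise on $M$. In Sections \ref{S:geom} and \ref{S:layer} the constants $N$ and $\kappa_0$ are independent of $\ep$.

\subsection{The boundary on the kinetic scale}\label{S:geom}
For $z\in\Gamma$ let $s(z)=|v\cdot n_x|$. Fix $z_0\in\Gamma$ with $|v_0|\le V$, and write $s=s(z_0)$, $\bar s=\min\{s,r_0\}$. We use coordinates with $x_0=0$ and $n_{x_0}=-e_d$. For $r\le3r_0$, we call $z\mapsto z_0\circ\sS_rz$, $z\in Q_1$, the \emph{chart} at $z_0$. The physical position is $X=r^3x+r^2tv_0$, so $|X|\le2Vr^2<r_\Omega$. In the chart the domain is $\{\Psi>0\}$, where
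\[
\Psi(t,x)=r^{-3}\big(X_d-\varphi(X')\big).
\]
We have $\partial_{x_d}\Psi=1$, $\nabla_{x'}\Psi=-\nabla\varphi(X')$, and $r\partial_t\Psi=v_{0,d}-v_0'\cdot\nabla\varphi(X')$. By \eqref{r0}, on $\{|t|,|x|<1\}$,
\begin{equation}\label{Psi}
\|\nabla_{x'}\Psi\|_{C^{1/2}}\le Nr,\qquad\|\partial_t\Psi-v_{0,d}/r\|_{C^{1/2}}\le N(r/r_0)^{2\alpha-1},
\end{equation}
and both functions vanish at the origin. Put $w=Y\Psi$. In the chart the reflection is
\[
v\mapsto v-2w\,\nabla_x\Psi/|\nabla_x\Psi|^2,
\]
the outgoing points are those with $w<0$, and the boundary measure is $|w|\,dt\,dx'dv$, which is $r^{2-\nu}$ times the physical one. The equation keeps its form, with $a$, $rb$, $r^2g$ composed with the chart.

\begin{lemma}\label{L:meas}
For $r\le3r_0$ and $0\le\vartheta<2$,
\begin{gather*}
\mu(Q_r(z_0))\ge r^{\nu-2}/N,\qquad|Q_r(z_0)\cap\Sigma|\ge r^\nu/N,\\
\int_{Q_r(z_0)\cap\Gamma}\max\{1,r/s(z)\}^\vartheta\,d\mu\le N(\vartheta)r^{\nu-2}.
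\end{gather*}
\end{lemma}

\begin{proof}
In the chart, $s(z)/r$ is comparable to $|w|$. If $s\ge N_1r$ with $N_1$ large, then $|w|\ge1$ by \eqref{Psi}. The boundary is then a graph $t=\tau(x)$ with $\tau(0)=0$ and $|\nabla\tau|\le1/2$, and the measure is $|1-v\cdot\nabla\tau|\,dx\,dv$. If $s<N_1r$, the boundary is a uniformly Lipschitz graph over $(t,x')$ through the origin, and $w-v_d$ is bounded and independent of $v_d$. In both cases the three bounds follow by integration.
\end{proof}

We call the scale $r$ \emph{grazing} if $s/\ep\le r\le\ep r_0$, and \emph{transversal} if $r\le\ep\bar s$. At a transversal scale we replace $\Psi$ by $(r/s)\Psi$. We then also use the \emph{second chart} $z\mapsto Rz_0\circ\sS_r(t,\sR x,\sR v)$, with the analogous defining function $\Psi^*$. By \eqref{Psi}, one of $\Psi,\Psi^*$ is $N\ep$-close to $t$ in $C^{1,1/2}$, and the other to $-t$. The reflection $R$ becomes a measure preserving map $z\mapsto z^*$ from the boundary in the first chart to the boundary in the second.

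\begin{lemma}\label{L:glue}
At a transversal scale, $|z^*-z|\le N\ep^{1/2}$ whenever $z$ or $z^*$ is in $Q_1$. Moreover, for $q\in\bR^d$ and a physical point $(t,X,v)\in\Gamma\cap Q_r(z_0)$,
\begin{equation}\label{mis}
|q\cdot(\sR R_Xv-v)|\le N(r/\bar s)^{3\alpha}\,\bar s\,\big(|q_d|+\bar s|q|/r_0\big).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, let $z\in Q_1$. By \eqref{Psi}, its time coordinate is at most $Nr/s$ in modulus, so $|X|\le NVr^3/\bar s$. Put $e=\bar s(r/\bar s)^{3\alpha}\le\ep^{1/2}r$. From \eqref{r0} we get $H|X|^\alpha\le Ne/V$. Hence
\[
|n_X-n_{x_0}|\le Ne/V,\qquad|X_d|\le H|X|^{1+\alpha}\le N\ep r^3 .
\]
With $v$ denoting the physical velocity, a direct computation gives
\[
z^*-z=\big(0,\ r^{-3}(\sR X-X),\ r^{-1}(\sR R_Xv-v)\big),
\]
which proves the first claim. For the second, use
\[
R_Xv-\sR v=-2(v\cdot n_X)(n_X-n_{x_0})-2\big(v\cdot(n_X-n_{x_0})\big)n_{x_0},
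\]
together with $|v\cdot n_X|\le2s$ and $s/V\le\bar s/r_0$.
\end{proof}

\subsection{Solutions do not concentrate at the boundary}\label{S:layer}
We write $Q_\varrho^\Psi=Q_\varrho\cap\{\Psi>0\}$.

\begin{lemma}\label{L:layer}
There is $\kappa_0\in(0,1/80]$ such that the following holds for small $\ep$. Let $I$ be a compact interval or a point, and $\Theta=(1+\dist(\cdot,I)^2)^{p_0/2}$. Let $u$ solve the rescaled equation in $Q_1^\Psi$ with right-hand side $h$, where $u,\nabla_vu,h\in L_2$ and
\[
\|\dist(u,I)\|_{L_{p_0}(Q_1^\Psi)}+\|h\|_{L_{p_0}(Q_1^\Psi)}\le2 .
\]
Assume one of the following conditions, for pairs of points lying in $Q_1$:
\begin{itemize}
\item[--] the scale is grazing, and $|u(Rz)-u(z)|\le|w(z)|$;
\item[--] the scale is transversal, $u^*$ has the above properties in the second chart, and $|u^*(z^*)-u(z)|\le1$.
\end{itemize}
Then for $\tau>0$,
\begin{equation}\label{layer}
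\int_{Q^\Psi_{2\kappa_0}}\Theta''(u)|\nabla_vu|^2dz\le N,\qquad\int_{Q_{\kappa_0}\cap\{0<\Psi<\tau\}}\Theta(u)\,dz\le N\tau^{1/6}.
\end{equation}
In the transversal case the same bounds hold for $u^*$.
\end{lemma}

\begin{proof}
We have $|\Theta'|\le\Theta$, $|\Theta'|^2\le N\Theta\Theta''$, and $|\Theta'(u)h|\le N(\Theta(u)+|h|^{p_0})$. So for a fixed $\psi\ge0$ with $|\nabla_v\psi|^2\le N\psi$, the right-hand side of \eqref{green} is at most $N$ plus half of the third integral on the left.

\textit{Step 1: energy at a transversal scale.} Suppose that the boundary in the first chart is the outgoing one; the other case is symmetric. With a standard cutoff, \eqref{green} bounds the energy of $u$ in $Q_{3/4}^\Psi$ and the integral of $\Theta(u)$ over the boundary in $Q_{3/4}$. By Lemma \ref{L:glue}, this bounds the integral of $\Theta(u^*)$ over the boundary in $Q_{1/2}$. Now apply \eqref{green} to $u^*$.

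\textit{Step 2: energy at a grazing scale.} By \eqref{Psi} we can fix $\kappa_0$ so that
\begin{equation}\label{wv}
|w-v_d|\le0.01,\quad|\nabla_{x'}\Psi|\le1\qquad\text{for }|t|,|x|\le8\kappa_0^2,\ |v|\le1 .
\end{equation}
Let $\eta(t,x)$ be a cutoff supported in this region and equal to $1$ for $|t|,|x|\le4\kappa_0^2$. Let $\xi$ be smooth and nonincreasing, with $\xi=1$ on $(-\infty,0.05]$ and $\xi=0$ on $[0.1,\infty)$. Put
\[
\psi=\eta^2(t,x)\,\xi^2(v_d+|v'|)\,\xi^2(-v_d/4)\,e^{-v_d}.
\]
On its support $-0.4\le v_d\le0.1$ and $|v'|\le0.5$, and $\psi\ge1/2$ on $Q_{2\kappa_0}$.

Let $z=(t,x,v)$ be outgoing, $Rz=(t,x,\bar v)$, and $\psi(Rz)>0$. By \eqref{wv}, $|w(z)|=w(Rz)\le0.11$. Hence $|v|<1$ and $v_d\ge-0.12$, so that $\xi(-v_d/4)=1$. The reflection law gives $\bar v_d-v_d\ge\max\{|w|,|\bar v'-v'|\}$. Therefore
\[
\psi(Rz)\le e^{-|w|}\psi(z).
\]
On the other hand, $\Theta_j=\Theta\circ T_j$ satisfies $|\Theta_j'|\le\Theta_j$, so $\Theta_j(u(Rz))\le e^{|w|}\Theta_j(u(z))$. Thus Remark \ref{R:trunc} applies and yields the first bound in \eqref{layer}.

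\textit{Step 3: the layer.} We may assume $\tau<1/4$. In both cases $\nabla_{t,x}\Psi$ is bounded in $C^{1/2}$. Let $w_\tau$ be the mollification of $w$ in $(t,x)$ on the scale $\tau$. Then
\[
|w_\tau-w|\le N\tau^{1/2},\qquad|Yw_\tau|\le N\tau^{-1/2},\qquad|w_\tau|+|\nabla_vw_\tau|\le N .
\]
Let $0\le\chi\in C_0^\infty(Q_{2\kappa_0})$ equal $1$ on $Q_{\kappa_0}$. The function $\psi=\chi w_\tau\min\{\Psi/\tau,1\}$ vanishes on the boundary. By \eqref{green} and the energy bound,
\[
\Big|\frac1\tau\int_{\{0<\Psi<\tau\}}\Theta(u)\chi w_\tau w\,dz\Big|\le N\tau^{-1/2},
\quad\text{so}\quad\int_{\{0<\Psi<\tau\}}\Theta(u)\chi w^2dz\le N\tau^{1/2}.
\]
This finishes the transversal case, where $|w|\ge1/2$. In the grazing case it controls the set $\{|w|\ge\tau^{1/6}\}$. Since $\partial_{v_d}w=1$, the remaining set satisfies
\[
\int_{\{\Psi>0,\,|w|<\tau^{1/6}\}}\Theta(u)\chi\,dz\le2\tau^{1/6}\int_{\{\Psi>0\}}|\partial_{v_d}(\Theta(u)\chi)|\,dz\le N\tau^{1/6}.\qedhere
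\]
\end{proof}

\subsection{Decay of the excess}
Let $\Gamma'=\Gamma\cap\{|t|<3/2,\ ||v|-M|<3/2\}$ and
\[
[u]_{z,r}=\Big(r^{-\nu}\int_{Q_r(z)\cap\Sigma}|u|^{p_0}\Big)^{1/p_0},\qquad G(z,r)=[g]_{z,r}+[g]_{Rz,r}.
\]
Below $\ell$ denotes an affine function of $v$, and $q=\nabla\ell$. Given $z_0\in\Gamma'$ and parameters $\beta_1\in(1,\min\{2,3\alpha\})$ and $A\ge1$, we define
\begin{align*}
E_1(r)&=\inf_\ell\Big\{[f-\ell]_{z_0,r}+[f-\ell\circ\sR]_{Rz_0,r}+(r/\bar s)^{\beta_1}\bar s\big(|q_d|+\bar s|q|/r_0\big)\Big\},\\
E_2(r)&=\inf_{\ell:\,q_d=0}\big\{[f-\ell]_{z_0,r}+r^2|q|/r_0\big\},\\
E_3(r)&=\inf_I\big\{|I|+A[\dist(f,I)]_{z_0,r}\big\}.
\end{align*}
The last infimum is over compact intervals and points. The quantity $E_1(r)$ is used only for $r\le\bar s$, and then its last term is at least $r^2|q|/r_0$.

\begin{proposition}\label{P:decay}
In each of the following cases there are $\kappa\in(0,1)$ and $N$ such that the stated inequality holds whenever $\ep$ is sufficiently small.

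$(i)$ If $1<\beta<\beta_1$, then $E_1(\kappa r)\le\kappa^\beta E_1(r)+Nr^2G(z_0,r)$ at transversal scales.

$(ii)$ If $\alpha>1/2$, $p_0=2$, and $1<\beta<2$, then $E_2(\kappa r)\le\kappa^\beta E_2(r)+Nr^2G(z_0,r)$ at grazing scales.

$(iii)$ For suitable $A$ and $\beta_0\in(0,1)$, we have $E_3(\kappa r)\le\kappa^{\beta_0}E_3(r)+Nr^2G(z_0,r)$ at grazing scales.
\end{proposition}

\begin{proof}
The numbers $\kappa\le\kappa_0/10$ and $A$ are specified below. If an assertion fails, then for every $k$ there is a counterexample with $\ep\le1/k$, $N=k$, and, in case $(iii)$, $\kappa^{\beta_0}=1-1/k$. In each case we will normalize $f$, subtract an affine function, and pass to the chart. This gives functions $u_k$ satisfying the hypotheses of Lemma \ref{L:layer}, with $I_k\subset[0,2]$ and right-hand sides tending to zero in $L_{p_0}$. We first describe their limit.

Along a subsequence, $\Psi_k\to\Psi$ in $C^1$ and $a_k(t,0,0)\to\bar a(t)$ weakly$^*$. The functions $a_k-a_k(t,0,0)$, $\nabla_va_k$, and $b_k$ tend to zero uniformly. By Lemma \ref{L:int} and (A2), we may assume that $u_k\to u$ in $L_{p_0,\rm loc}(Q_1^\Psi)$, where
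\begin{equation}\label{model}
Yu=\bar a^{ij}(t)\partial_{v_iv_j}u .
\end{equation}
By \eqref{layer}, the extensions by zero converge in $L_{p_0}(Q_{\kappa_0})$.

If $I_k=\{0\}$, then \eqref{layer} and Young's inequality bound $\nabla_vu_k$ in $L_{p_0}(Q_{2\kappa_0}^{\Psi_k})$. So for $\Theta(\xi)=\xi$ and $\psi\in C_0^\infty(Q_{\kappa_0})$, we can pass to the limit on the right-hand side of \eqref{green} after integrating by parts in $v$. Also, \eqref{green} with $\Theta$ as in Lemma \ref{L:layer} shows that the traces of $u_k$ are bounded in $L_{p_0}$ on compact subsets of $Q_{\kappa_0}\cap\{Y\Psi\ne0\}$.

\textit{Proof of $(i)$.} Normalize so that $E_1(\kappa r)=\kappa^\beta$. Then $E_1(r)<1$ and $r^2G\to0$. Choose $\ell$ for which the expression defining $E_1(r)$ is less than $1$. Let $u_k$ and $u_k^*$ be $f-\ell$ and $f-\ell\circ\sR$ in the two charts. The right-hand sides tend to zero, since $r^2|q|\le r_0\to0$. By \eqref{mis},
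\[
|u_k^*(z^*)-u_k(z)|\le N\ep^{3\alpha-\beta_1}\to0 .
\]
Add the identities \eqref{green} for $u_k$ and $u_k^*$, with $\Theta(\xi)=\xi$ and the same $\psi$. Up to sign, the boundary terms add up to
\[
\int\big(u_k(z)\psi(z)-u_k^*(z^*)\psi(z^*)\big)\,d\mu(z),
\]
which tends to zero by Lemma \ref{L:glue}. The two limits are defined on the two sides of $\{t=0\}$, and together they solve an equation of the form \eqref{model} in all of $Q_{\kappa_0}$.

By Lemma \ref{L:model}$(i)$, on $Q_\kappa$ this solution is within $N\kappa^2$ of an affine function $\ell'$ with $|\nabla\ell'|\le N$. Use $\ell+\ell'((v-v_0)/r)$ as a competitor in $E_1(\kappa r)$. Since $(r/\bar s)^{\beta_1}\bar s/r\le1$, we get $\kappa^\beta\le N\kappa^2+N\kappa^{\beta_1}$ with $N$ independent of $\kappa$. This is false for small $\kappa$.

\textit{Proof of $(ii)$.} Normalize and choose $\ell$ in the same way, so that $q_d=0$ and $r^2|q|\le r_0$. By \eqref{Psi}, at a physical boundary point,
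\[
|\ell(R_Xv)-\ell(v)|=2|v\cdot n_X|\,|q\cdot n_X|\le Nr^2|q||w|\le Nr_0|w| .
\]
So Lemma \ref{L:layer} applies to $f-\ell$ in the chart. Since $\alpha>1/2$, we have $\Psi=x_d$, and the reflections converge uniformly to $v\mapsto\sR v$. By \eqref{green}, the traces of $u_k$ converge weakly to that of $u$ away from $\{v_d=0\}$. Hence the trace of $u$ is even in $v_d$.

Fix $\beta'\in(\beta,2)$. By Lemmas \ref{L:mirror} and \ref{L:model}$(ii)$, $|u-\ell'|\le N\kappa^{\beta'}$ on $Q_\kappa$, where $\nabla\ell'=\nabla_vu(0)$ is bounded by $N$. Since the extension of $u$ is even, $\partial_{v_d}\ell'=0$. The same competitor as before gives $\kappa^\beta\le N\kappa^{\beta'}+N\kappa^2$, which is false for small $\kappa$.

\textit{Proof of $(iii)$.} Let $\kappa=\kappa_0/10$. Normalize so that $E_3(\kappa r)=1$, choose nearly optimal intervals for $E_3(r)$, and subtract constants so that $I_k=[0,l_k]$. We may assume that $l_k\to l$ and $\|\dist(u_k,I_k)\|_{L_{p_0}}\to\tau$. Then $l+A\tau\le1$, while
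\begin{equation}\label{J}
|J|+A\kappa^{-\nu/p_0}\|\dist(u,J)\|_{L_{p_0}(Q_\kappa^\Psi)}\ge1\quad\text{for every interval }J .
\end{equation}

Suppose that $\tau>0$, and let $I=[0,l]$. Apply Lemma \ref{L:layer} to $u_k/\tau$ and $I_k/\tau$. We find $\sigma>0$, independent of $A$ and of the sequence, such that
\[
\kappa^{-\nu/p_0}\|\dist(u,I)\|_{L_{p_0}(Q_\kappa\cap\{0<\Psi<\sigma\})}\le\tau/2 .
\]
The function $\dist(u,I)$ is a subsolution of \eqref{model}. By (A3), it is at most $N_1\tau$ on $Q_\kappa\cap\{\Psi\ge\sigma\}$, where $N_1\ge1$ is again independent of $A$ and of the sequence. We choose $A=5N_1$. For $J=[-N_1\tau,l+N_1\tau]$ the left-hand side of \eqref{J} is at most $l+2N_1\tau+A\tau/2<l+A\tau\le1$, a contradiction.

Thus $\tau=0$, and $0\le u\le1$ in $Q_1^\Psi$. By Lemma \ref{L:model}$(i)$, $u$ is continuous there. If $u<1$ on $Q_\kappa^\Psi$, then for $J=[0,1-\sigma]$ the left-hand side of \eqref{J} is $1-\sigma+o(\sigma)$ as $\sigma\downarrow0$, which is impossible. So $u(z_1)=1$, and similarly $u(z_2)=0$, at some points $z_1,z_2\in Q_\kappa^\Psi$.

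Let $z_*=(-\kappa_0^2,\kappa_0^2e_d/2,0)$. The segment from $(t_i,x_i)$ back to $(t_*,x_*)$ has velocity within $0.02$ of $-e_d/2$. By \eqref{wv} it lies in $\{\Psi>0\}$. Modifying it near its ends, we get a smooth curve $(t,x(t),\dot x(t))$ in $Q_1^\Psi$ joining $z_*$ to $z_i$. By the strong maximum principle (A4), $u(z_*)$ equals both $1$ and $0$. This contradiction completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}$(i)$]
If $p>2$, then $\alpha>1/2$, and we choose $\beta_0=\beta\in(2-2/p,\min\{2,3\alpha\})$. If $p\le2$, we take $\beta_0$ from Proposition \ref{P:decay}$(iii)$ and put $\beta=1+\beta_0/2$. In both cases
\begin{equation}\label{exps}
\max\{1,2-2/p\}<\beta<\min\{2,3\alpha\},\qquad0\le(\beta-\beta_0)p<2 .
\end{equation}
Fix $\beta_1\in(\beta,\min\{2,3\alpha\})$, and then fix $\ep$. Let $E_*=E_2$ if $p>2$, and $E_*=E_3$ otherwise.

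\textbf{Step 1: iteration.} Let $\cR=\{2^{-j}r_0:j\ge0\}$ and
\[
E(z,r)=\inf_\ell\big\{[f-\ell]_{z,r}+r^2|q|\big\}.
\]
Let $\widetilde G(z,\varrho)=G(z,\varrho)$ for $\varrho<r_0$, and $\widetilde G(z,r_0)=G(z,r_0)+r_0^{-2}([f]_{z,r_0}+[f]_{Rz,r_0})$. We claim that for $z\in\Gamma'$ and $r\in\cR$,
\begin{equation}\label{point}
E(z,r)\le N\sum_{\varrho\in\cR,\ \varrho\ge r}\Big(\frac r\varrho\Big)^\beta\max\Big\{1,\frac{\varrho}{s(z)}\Big\}^{\beta-\beta_0}\varrho^2\,\widetilde G(z,\varrho).
\end{equation}
Each $E_i$ controls $E$, and decreasing $r$ by a bounded factor multiplies an excess by at most $N$. If $s\ge\ep^2r_0$, then $E_1(\ep\bar s)\le Nr_0^2\widetilde G(z,r_0)$, and we iterate Proposition \ref{P:decay}$(i)$. If $s<\ep^2r_0$, we start from $E_*(\ep r_0)\le Nr_0^2\widetilde G(z,r_0)$ and iterate $(ii)$ or $(iii)$. This gives
\[
E_*(r)\le N\sum_{\varrho\in\cR,\ \varrho\ge r}(r/\varrho)^{\beta_0}\varrho^2\widetilde G(z,\varrho),\qquad r\ge\ep s,
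\]
which implies \eqref{point} in this range. Next, $Q_{\ep s}(Rz)\subset Q_{s/\ep}(z)$, and $\ell\circ\sR=\ell$ when $q_d=0$. Hence $E_1(\ep s)\le NE_*(s/\ep)$. Iterating $(i)$ from the scale $\ep s$ proves \eqref{point} for smaller $r$.

\textbf{Step 2: Whitney covering.} For $\zeta\in\Sigma$ let $\rho(\zeta)=\min_{z\in\Gamma}\|\zeta^{-1}\circ z\|$, so that $Q_{\rho(\zeta)}(\zeta)\subset\Sigma$. Put $U=|\nabla_vf|+|D_v^2f|+|Yf|$. Let $r\in\cR$, $r\le r_0/8$, and let $\zeta$ belong to $A_r=\Sigma_1(M)\cap\{r<\rho\le2r\}$.

For every $z\in\Gamma\cap Q_{3r}(\zeta)$ we have $Q_{r/4}(\zeta)\subset Q_{8r}(z)$. Also $\mu(Q_{3r}(\zeta))\ge r^{\nu-2}/N$ by Lemma \ref{L:meas}. Apply Lemma \ref{L:int} to $f-\ell$, use $|L\ell|\le N|q|$, and average in $z$. We obtain
\[
\int_{Q_{r/8}(\zeta)}U^p\le N\int_{Q_{r/4}(\zeta)}|g|^p+Nr^{2-2p}\int_{\Gamma\cap Q_{3r}(\zeta)}E(z,8r)^pd\mu .
\]
Choose a maximal family of points $\zeta_i\in A_r$ with disjoint $Q_{r/32}(\zeta_i)$. The cylinders $Q_{r/8}(\zeta_i)$ cover $A_r$, the cylinders $Q_{3r}(\zeta_i)$ have bounded overlap, and $Q_{r/4}(\zeta_i)\subset\{r/2<\rho<3r\}$. On $\{\rho>r_0/4\}$ we apply Lemma \ref{L:int} to $f$ itself. Summing, with
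\[
\mathcal M=\|g\|_{L_p(\Sigma_2(M))}+r_0^{-2}\|f\|_{L_p(\Sigma_2(M))},
\]
we get
\begin{equation}\label{whit}
\int_{\Sigma_1(M)}U^p\le N\mathcal M^p+N\sum_{r\in\cR}e_r^p,\qquad e_r:=r^{2/p-2}\|E(\cdot,r)\|_{L_p(\Gamma',\mu)} .
\end{equation}

\textbf{Step 3: summation.} By \eqref{point}, $e_r\le N\sum_{\varrho\ge r}(r/\varrho)^{\beta-2+2/p}c_\varrho$, where
\[
c_\varrho^p=\varrho^2\int_{\Gamma'}\max\{1,\varrho/s(z)\}^{(\beta-\beta_0)p}\,\widetilde G(z,\varrho)^pd\mu .
\]
By \eqref{exps} and Young's inequality for sequences, $\sum e_r^p\le N\sum c_\varrho^p$.

Let $z\in\Gamma'$ and $\tau\le1$. If $\zeta\in Q_\varrho(z)\cap\Sigma$ and $\rho(\zeta)<\tau\varrho$, then $Q_{2\tau\varrho}(\zeta)\subset Q_{3\varrho}(z)$ and $\mu(Q_{2\tau\varrho}(\zeta))\ge(\tau\varrho)^{\nu-2}/N$. Integrating in $\zeta$ and using Fubini's theorem and Lemma \ref{L:meas}, we see that such $\zeta$ fill a set of measure at most $N\tau^2\varrho^\nu$. So $\varrho/\rho$ has bounded mean over $Q_\varrho(z)\cap\Sigma$. By H\"older's inequality,
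\[
[g]_{z,\varrho}^p\le N\varrho^{-\nu}\int_{Q_\varrho(z)\cap\Sigma}|g|^p(\rho/\varrho)^{p/p_0-1},
\]
and the same holds for $f$. The map $R$ preserves $\Gamma'$, $\mu$, and $s$. Therefore Fubini's theorem, Lemma \ref{L:meas}, and the last inequality in \eqref{exps} give $c_{r_0}\le N\mathcal M$ and
\[
c_\varrho^p\le N\int_{\Sigma_2(M)\cap\{\rho<2\varrho\}}|g|^p(\rho/\varrho)^{p/p_0-1},\qquad\varrho<r_0 .
\]
Since $p>p_0$, we obtain $\sum c_\varrho^p\le N\mathcal M^p$. In view of \eqref{whit} and the choice of $r_0$, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}$(ii)$]
Repeat Step 1 with $\beta_0=\beta\in(1+\gamma,\min\{2,3\alpha\})$. Since $\varrho^2\widetilde G\le N\mathcal M\varrho^{1+\gamma}$, we get $E(z,r)\le N\mathcal Mr^{1+\gamma}$ on $\Gamma'$. It follows that
\[
\inf_\ell[f-\ell]_{\zeta,r}\le N\mathcal Mr^{1+\gamma},\qquad\zeta\in\Sigma_1(M),\ r\le r_0 .
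\]
Indeed, this is trivial for $r$ comparable to $r_0$, and for $r\ge\rho(\zeta)/8$ we use the nearest boundary point. For smaller $r$ we apply Lemma \ref{L:int} and \eqref{morrey} to $f-\ell$ in $Q_{\rho(\zeta)/2}(\zeta)$, with $\ell$ taken from that boundary point. If $\rho(\zeta)>r_0/4$, we apply them to $f$ in $Q_{r_0/4}(\zeta)$ instead.

The set $Q_r(\zeta)\cap\Sigma$ is the product of a set of points $(t,x)$ and the ball $B_r(v_\zeta)$, and by Lemma \ref{L:meas} its measure is at least $r^\nu/N$. Hence $|\ell(v_\zeta)|+r|q|\le N[\ell]_{\zeta,r}$. Now Campanato's argument applies. The slopes of the best approximations on two intersecting cylinders of size comparable to $r$ differ by at most $N\mathcal Mr^\gamma$, and their values there by at most $N\mathcal Mr^{1+\gamma}$. At $r=r_0$ the slopes and values themselves obey these bounds. As $r\to0$ they converge to $\nabla_vf(\zeta)$ and $f(\zeta)$. Summing over dyadic scales gives the assertion.
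\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Extend $g$ by zero and apply Proposition \ref{P:exist} on $(0,T+3)$ with the weight $\jb^{\theta+m}$. Multiply \eqref{main} by $(1+M)^\theta$, raise it to the power $p$, and sum over $M=0,1,2,\dots$ and over integer translations in time. The H\"older estimate follows from Theorem \ref{T1}$(ii)$.
\end{proof}

\section{Proof of the sharpness}\label{S:sharp}

A pair that is not admissible satisfies one of the following:
\[
\text{(a) }\alpha\le\tfrac23\big(1-\tfrac1p\big);\qquad\text{(b) }\alpha<\tfrac12;\qquad\text{(c) }\alpha=\tfrac12,\ p>2 .
\]
In this section $L=Y-\Delta_v$, and $\Omega$ is a bounded $C^{1,\alpha}$ domain that coincides in $B_{100}$ with $\{x_d>\varphi(x_1)\}$. We write $x''=(x_2,\dots,x_{d-1})$, and $\arg v\in(-\pi,\pi]$ for the polar angle of $(v_1,v_d)$. On the graph, the reflection fixes $v''$ and $|(v_1,v_d)|$, and it sends $\arg v$ to $2\arctan\varphi'(x_1)-\arg v$. By Lemma \ref{L:lions} and multiplication by $e^{\lambda t}$, we can solve $Lu=0$ with any bounded, compactly supported incoming data.

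\subsection{Transversal reflection: case (a)}
Let $\varphi(0)=0$ and
\[
\arctan\varphi'(x_1)=\sigma(x_1):=c\sum_{k\ge1}2^{-k\alpha}\sin(2^kx_1),
\]
where $c>0$ is so small that $|\sigma|\le0.01$. Then $\varphi\in C^{1,\alpha}$. Integrating against $\sin(2^kx_1)$ shows that
\begin{equation}\label{weier}
\int_0^{2\pi}|\sigma(x_1+l)-\sigma(x_1)|\,dx_1\ge c\,l^\alpha,\qquad l=\pi2^{-k}.
\end{equation}

Let $f_1=\eta(z)\arg v$. Here $\eta$ is a cutoff supported in $\{|t|<\frac12,|x|<20,|v+e_d|<\frac14\}$ and equal to $1$ on $\{|t|<\frac14,|x|<10,|v+e_d|<\frac15\}$. Let $Lu=0$ with $u=h:=f_1\circ R$ on $\Gamma_-$. Take a cutoff $\chi$ supported in $O=\{|t|<1,|x|<30,|v-e_d|<\frac12\}$ and equal to $1$ near $\supp h$. Put
\[
F=\chi u,\qquad f=f_1+F .
\]
Since $O\cap\Gamma\subset\Gamma_-$, the function $f$ satisfies the boundary condition. By \eqref{green}, $L(u1_\Sigma)=0$ in $O\setminus\supp h$, so $u1_\Sigma$ is smooth there by hypoellipticity. Hence $g=Lf$ is bounded, and $f\in L_p$ by Proposition \ref{P:exist}. We show that $D_v^2f\notin L_p$.

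Suppose otherwise. Then $YF,D_v^2F\in L_p(\Sigma)$, and in $\bR^{1+2d}$
\[
(-Y-\Delta_v)(F1_\Sigma)=(-YF-\Delta_vF)1_\Sigma-h\mu .
\]
Accordingly $F1_\Sigma=U_1-U_2$, where $U_1$ and $U_2$ are the potentials of the two terms with respect to the backward Kolmogorov kernel. By (A1) with time reversed, $(-\Delta_x)^{1/3}U_1\in L_p(\{|t|<1\})$.

For a pole $(t+\tau,y,v_*)$, $\tau>0$, the $x$-gradient of the kernel at $(t,x,v)$ is at most $N\tau^{-N}\exp(-|y-\tau v_*-x|^2/(N\tau^3))$. If the pole is in $\supp h$ and $x$ is above the graph, then $|y-\tau v_*-x|\ge\tau/4$. So $\nabla_xU_2$ is bounded in $\Sigma\cap\{|t|<1,|x|<50\}$. Combining this with the standard pointwise bound for differences of Riesz potentials, we get
\begin{equation}\label{haj}
|F(t,x,v)-F(t,y,v)|\le N|x-y|^{2/3}\big(P(t,x,v)+P(t,y,v)\big)
\end{equation}
for points of $O\cap\Sigma$ outside a null set. Here $P\in L_p(O\cap\Sigma)$ is the sum of $1+|YF|$ and the maximal function in $x$ of $(-\Delta_x)^{1/3}U_1$.

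Let $z\in\Gamma$ lie on the graph, with $|t|<\frac14$, $0<x_1<2\pi$, $|x''|<1$, and $|v-e_d|<\frac1{10}$. Let $z^l$ be the boundary point with $x_1$ replaced by $x_1+l$ and the same $t,x'',v$. For small $l$,
\[
F(z^l)-F(z)=2\big(\sigma(x_1+l)-\sigma(x_1)\big).
\]
Write $z_\tau=(t+\tau,x+\tau v,v)$. Integrate $YF$ along the characteristics issuing from $z$ and $z^l$, use \eqref{haj} at $z_\tau$ and $z^l_\tau$, and average over $0<\tau<l^{2/3}$. This gives
\[
|\sigma(x_1+l)-\sigma(x_1)|\le N\int_0^{l^{2/3}}\big(P(z_\tau)+P(z^l_\tau)\big)d\tau .
\]
The map $(z,\tau)\mapsto z_\tau$ is injective and carries $d\mu\,d\tau$ to Lebesgue measure. Integrating in $z$ and using \eqref{weier}, we bound $l^\alpha$ by $N$ times the integral of $P$ over a set of measure $O(l^{2/3})$. Since $P\in L_p$, this integral is $o(l^{\frac23(1-\frac1p)})$, contradicting (a).

\subsection{Reduction to a moving wall}
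For $\phi\in C_0^\infty(\bR)$, consider the one-dimensional equation in $\{x>\phi(t)\}$ with the reflection $v\mapsto2\phi'(t)-v$. In the variables $y=x-\phi(t)$, $w=v-\phi'(t)$, and after the mirror extension, the operator becomes
\[
\cL_\phi=\partial_t+w\partial_y-\sgn(y)\phi''(t)\partial_w-\partial_w^2 .
\]
Call $u$ \emph{even} if $u(t,-y,-w)=u(t,y,w)$. Let $N_p(\phi)\in(0,\infty]$ be the best constant in
\[
\|\partial_w^2u\|_{L_p(\bR^3)}\le N_p(\phi)\|\cL_\phi u\|_{L_p(\bR^3)}
\]
for even $u\in C_0^\infty(\bR^3)$. By density, the inequality extends to even $u\in S_p(\bR^3)$.

\begin{lemma}\label{L:transfer}
Let $N_p(\phi_k)\to\infty$. Then the conclusion of Theorem \ref{T2} holds for every $\alpha<1/2$. If the seminorms $[\phi_k']_{C^{1/2}}$ are bounded, it also holds for $\alpha=1/2$.
\end{lemma}

\begin{proof}
Passing to a subsequence, choose even $u_k\in C_0^\infty$ with $\|\partial_w^2u_k\|_{L_p}>k\|\cL_{\phi_k}u_k\|_{L_p}$. For small $\ep$ put
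\begin{gather*}
\tau=\frac{x_1-2^{-k}}{\ep^2},\quad\varphi_k(x_1)=\ep^3\phi_k(\tau),\quad y=\frac{x_d-\varphi_k}{\ep^3},\quad w=\frac{\arg v-\arctan\varphi_k'}{\ep},\\
f_k=u_k(\tau,y,w)\,\eta\big(t,x'',v'',\ep^{-1/2}(|(v_1,v_d)|-1)\big),
\end{gather*}
where $\eta\not\equiv0$ is a fixed smooth function supported in the ball of radius $1/2$. The function $f_k$ satisfies the specular condition on $\{x_d=\varphi_k(x_1)\}$ exactly. As $\ep\to0$, uniformly on its support,
\[
\ep^2Y\tau=1+o(1),\qquad\ep^2Yy=w+o(1),\qquad\ep^2Yw=-\phi_k''(\tau)+o(1).
\]
Writing $\Delta_v$ in polar coordinates, we get for $y>0$
\[
\ep^2\Delta_vf_k=\eta\,\partial_w^2u_k+o(1),\qquad\ep^2Lf_k=\eta\,\cL_{\phi_k}u_k+o(1),\qquad\ep^2f_k=o(1).
\]
The Jacobian of the new variables is a power of $\ep$ times $1+o(1)$. So for a small $\ep=\ep_k$ we have $\|\Delta_vf_k\|_{L_p}>k(\|Lf_k\|_{L_p}+\|f_k\|_{L_p})$, with the norms taken above the graph.

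We may also assume that $\varphi_k$ and $f_k$ are supported in $\{|x_1-2^{-k}|<2^{-k-2}\}$, and that the numbers $[\varphi_k']_{C^\alpha}=\ep_k^{1-2\alpha}[\phi_k']_{C^\alpha}$ are bounded. Then $\varphi=\sum_k\varphi_k$ is of class $C^{1,\alpha}$ and gives the required domain.
\end{proof}

\subsection{A vibrating wall: case (b)}
Let $\phi_k\in C_0^\infty(\bR)$ equal $k^{-1}\sin kt$ on $[-3,3]$. By Lemma \ref{L:transfer}, it suffices to show that the numbers $N_p(\phi_k)$ are unbounded for every $p>1$.

Let $f_*=\eta(z)v$, where $\eta$ is a cutoff supported in $(-2,2)^2\times(-20,-10)$ and equal to $1$ on $[-1,1]^2\times[-19,-11]$. Let $u_k$ solve $Lu_k=0$ in $\{x>\phi_k(t)\}$ with incoming data $f_*(t,x,2\phi_k'(t)-v)$. These data are supported in $Z=[-2,2]^2\times[8,22]$, and by Lemma \ref{L:lions} the functions $u_k$ are locally bounded in $L_2$ uniformly in $k$. Take a cutoff $\chi$ supported in $O=(-3,3)^2\times(5,25)$ and equal to $1$ near $Z$.

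The function $f_k=f_*+\chi u_k$ satisfies the reflection condition. The extension of $u_k$ by zero solves the homogeneous equation in $O\setminus Z$, so the functions $Lf_k$ are uniformly bounded. By Lemmas \ref{L:mirror} and \ref{L:int}, the mirror extension of $f_k$ is in $S_p(\bR^3)$.

If $N_p(\phi_k)$ were bounded, so would be $\|Yf_k\|_{L_p}$. The trace of $f_k$ is $2\cos kt-v$ for $|t|<1$ and $13<v<17$. Integration along characteristics would give, for small $\tau$,
\[
\int_{-1}^1\int_{13}^{17}\big|2\cos kt-v-f_k(t+\tau,\phi_k(t)+\tau v,v)\big|\,dv\,dt\le N\tau^{1-1/p}.
\]
For fixed $\tau$ and large $k$, the last function in the integrand is uniformly Lipschitz by interior regularity. Testing against $\cos kt$ and letting $k\to\infty$, we get $8\le N\tau^{1-1/p}$. This is false for small $\tau$.

\subsection{A cascade of piston strokes: case (c)}
Let $p>2$. We construct walls $\phi_n$ to which Lemma \ref{L:transfer} applies with $\alpha=1/2$. Reversing $t$ and $w$, we may replace $\cL_\phi$ with
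\[
\cL_\phi'=\partial_t+w\partial_y-\sgn(y)\phi''(t)\partial_w+\partial_w^2 .
\]
For $\phi\in C_0^\infty((-3,0))$, a \emph{$\phi$-solution} is an even solution of $\cL'_\phi u=0$ on $(-3,0)\times\bR^2$ that belongs, up to an additive constant, to $S_q$ for all $q\in(1,\infty)$. We regard it as a continuous function of $(t,x,v)$, $x\ge\phi(t)$.

The diffusion $(y_t,w_t)$ associated with $\cL'_\phi$ is obtained from the Kolmogorov process by Girsanov's theorem, with a density having all moments. In particular, It\^o's formula applies to $\phi$-solutions. The Kolmogorov process almost surely avoids the origin \cite{McK}. So, starting from $y>0$, the diffusion meets $\{y=0\}$ transversally and finitely many times. The pair
\[
\sX=\phi+|y|,\qquad\sV=\phi'+\sgn(y)w
\]
therefore describes a particle with $d\sX=\sV dt$ and $d\sV=\sqrt2\,d\sB$ between elastic collisions with the wall, where $\sB$ is a Brownian motion. If it starts from $(x,v)$ at time $t$, then
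\[
u(t,x,v)=\bE\,u(t',\sX_{t'},\sV_{t'}),\qquad t\le t'\le0 .
\]
If $\phi'\le c$ on $[t,t']$, collisions do not increase $|\sV-c|$, and It\^o's formula gives
\begin{equation}\label{mom}
\bE|\sV_{t'}-c|^8\le N\big(|v-c|^8+(t'-t)^4\big).
\end{equation}
By continuity it is enough to prove the estimates below for $x>\phi(t)$. The constants $N$ in this subsection are absolute.

\textbf{Step 1: the walls.} We will choose small $\sigma$ and $\eta$, then a small $U$, and finally a large $S$. Take $\Phi\in C_0^\infty((-3,0))$ with $0\le\Phi\le1+\sigma$ and $|\Phi'|\le1$. We require that $\Phi$ rise from $\sigma$ to $1$ with slope exactly $1$ on some interval, and that $\Phi\le\sigma$ before this interval. Put
\[
\lambda=U/S,\quad\Delta=\lambda^2|\log\lambda|^3,\quad J=\lfloor1/\Delta\rfloor,\quad t_j=-1-j\Delta\quad(0\le j<J),
\]
and define
\[
\phi_0(t)=\Phi(St),\qquad\phi_{n+1}(t)=\Phi(St)+\sum_{j}\lambda^3\phi_n\Big(\frac{t-t_j}{\lambda^2}\Big).
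\]
The $j$th summand is supported in $(t_j-3\lambda^2,t_j)\subset(-2,-1)$, takes values in $[0,2\lambda^3]$, and has slope at most $U$. Each $\phi_n$ is a sum of translates of the functions $\lambda^{3k}\phi_0(t/\lambda^{2k})$, supported in disjoint intervals. Hence $[\phi_n']_{C^{1/2}}\le2[\phi_0']_{C^{1/2}}$.

Let $W(x,v)=1+x^4+v^4$. We call a $\phi_n$-solution \emph{good} if
\[
|u(0,x,v)-(v/S)^2|\le\eta W(x,v/S),\qquad x\ge0 .
\]
We will show that a good $\phi_{n+1}$-solution contains $J$ rescaled good $\phi_n$-solutions.

\textbf{Step 2: one stroke.} Let $u$ be good, $u_*=u(-3/S,\cdot)$, and $Z_\sigma=[0,2\sigma]\cup[1-\sigma,1+2\sigma]$. We claim that for large $S$,
\begin{equation}\label{stroke}
|u_*(x,v)-4\cdot1_{[0,1]}(x)|\le N\eta W(x,v)+N1_{Z_\sigma}(x).
\end{equation}
By \eqref{mom} with $c=S$,
\[
|u_*-\bE(\sV_0/S)^2|\le N\eta W(x,v),\qquad\bE(\sV_0/S)^2\le N(1+v^2/S^2).
\]
This proves \eqref{stroke} when $x\in Z_\sigma$ or $|v|>\sqrt S$.

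Let $|v|\le\sqrt S$. With probability tending to $1$ as $S\to\infty$, the noise changes the velocity by at most $1$ during the stroke. On this event the particle moves by less than $\sigma$ before its first collision. If $x>1+2\sigma$, there is no collision, and $\sV_0/S=o(1)$. If $2\sigma<x<1-\sigma$, the particle is hit while the wall has speed $S$. Afterwards it is faster than the wall, so $\sV_0/S=2+o(1)$. The exceptional event contributes $o(1)$ by \eqref{mom}. This proves \eqref{stroke}.

\textbf{Step 3: the wall at rest.} For $t\in[-2,-1]$, let $F(t,\cdot)$ be the expectation of $u_*$ at time $-3/S$ when the wall is at rest at $0$. It is the integral of the even extension of $u_*$ against the Kolmogorov kernel over the time $\tau=-t-3/S\in[1/2,2]$. So $F(t,\cdot)$ is even, $|F|\le NW$, and its derivatives in $(x,v)$ of order at most four are bounded by $N$ in the unit ball.

Let $k_\tau$ be the centered Gaussian density with variance $2\tau^3/3$. The main term in \eqref{stroke} contributes $4\int_{-1}^1k_\tau(\xi-x-\tau v)\,d\xi$ to $F$. Therefore
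\[
|\partial_v^2F(t,0,0)-8\tau^2k_\tau'(1)|\le N(\eta+\sigma).
\]
Since $k_\tau'(1)<0$, we can fix $\eta$ and $\sigma$ so that
\begin{equation}\label{c0}
c(t):=-\tfrac12\partial_v^2F(t,0,0)\ge c_0>0,\qquad t\in[-2,-1],
\end{equation}
with an absolute constant $c_0$. By evenness, Taylor's formula, and $\lambda\le U\le1$,
\begin{equation}\label{taylor}
|F(t,\lambda^3x,Uv)-F(t,0,0)+c(t)U^2v^2|\le NU^4W(x,v).
\end{equation}

\textbf{Step 4: the small strokes do not interact.} Let $u$ be a good $\phi_{n+1}$-solution. Start a particle from $(x,v)$ at time $t_j$, and measure time from this moment. Before the large stroke, the wall moves only during the intervals $[k\Delta-3\lambda^2,k\Delta]$, $1\le k\le j$. Until the particle comes within $2\lambda^3$ of $0$ during one of them, its law is the same as for the wall at rest. Let $\Pi(x,v)$ be the probability of such a visit. By \eqref{mom} and the Cauchy-Schwarz inequality,
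\begin{equation}\label{compare}
|u(t_j,x,v)-F(t_j,x,v)|\le NW(x,v)\,\Pi(x,v)^{1/2}.
\end{equation}

We claim that for each fixed $D$, $\Pi\to0$ as $\lambda\to0$, uniformly in $j$, $v$, and $x\le D\lambda^3$. For the wall at rest, $\sX=|\xi|$, where $\xi_0=x$ and $\dot\xi=v+\sqrt2\,\sB$. Let $b_k=|\log\lambda|\sqrt{k\Delta}\ge\lambda$. Outside an event of probability at most $4\lambda^{-2}e^{-|\log\lambda|^2/4}$, we have $\sqrt2|\sB|\le b_k$ on $[0,k\Delta]$ for all $k\le J$. A visit in the $k$th interval then implies
\[
|\xi_{k\Delta}|\le2\lambda^3+3\lambda^2(|v|+b_k).
\]
If $|v|\ge3b_k$, this is impossible for small $\lambda$, because $|\xi_{k\Delta}|\ge\frac23k\Delta|v|-D\lambda^3$. If $|v|<3b_k$, it implies $|\xi_{k\Delta}|\le14\lambda^2b_k$. The variable $\xi_{k\Delta}$ is Gaussian with variance $\frac23(k\Delta)^3$, so this has probability at most $Nk^{-1}|\log\lambda|^{-2}$. The sum over $k\le J$ is at most $N/|\log\lambda|$, and the claim follows.

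Now consider the $\phi_n$-solutions
\[
u_j(t,x,v)=\frac{F(t_j,0,0)-u(t_j+\lambda^2t,\lambda^3x,\lambda v)}{c(t_j)U^2}.
\]
Since $W(\lambda^3x,Uv)\le1+U^4W(x,v)$, the estimates \eqref{c0}--\eqref{compare} give
\[
|u_j(0,x,Sv)-v^2|\le NU^2W(x,v)+NU^{-2}\Pi(\lambda^3x,Uv)^{1/2}.
\]
Fix $U$ with $NU^2\le\eta/2$, and then $D$ with $NU^{-2}\le\eta D^4/2$. For $x\ge D$ the right-hand side is at most $\eta W(x,v)$. By the claim, the same is true for $x\le D$ once $S$ is large, independently of $n$. Thus every $u_j$ is good.

\textbf{Step 5: conclusion.} Let $I_n$ be the infimum of $\int|\partial_v^2u|^p$ over all good $\phi_n$-solutions, where the integral is over $\{-3<t<0,\ x>\phi_n(t)\}$. For $n=0$ we have $u=F$ on $[-2,-1]$, so $I_0>0$ by Step 3. By Step 4,
\[
I_{n+1}\ge J(c_0U^2)^p\lambda^{6-2p}I_n\ge\frac{(c_0U^2)^p\lambda^{4-2p}}{2|\log\lambda|^3}\,I_n .
\]
Since $p>2$, we can fix $S$ so large that $I_{n+1}\ge2I_n$.

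Let $h(y,w)$ be $(w/S)^2$ times an even cutoff equal to $1$ on a large ball. Since $W$ grows quartically, $|h-(w/S)^2|\le\eta W(y,w/S)$. By (A1), the equation $\cL'_{\phi_n}u=0$ has an even solution on $(-4,0)$ with $u(0,\cdot)=h$, and this solution is good. The drift is divergence free, so $\|u(t,\cdot)\|_{L_p}\le\|h\|_{L_p}$.

Extend $u$ by $h$ for $t>0$, and multiply it by a cutoff in time supported in $(-4,1)$ and equal to $1$ on $[-3,0]$. We obtain even functions $u^{(n)}\in S_p(\bR^3)$ for which $\|\cL'_{\phi_n}u^{(n)}\|_{L_p}$ is bounded, whereas $\|\partial_w^2u^{(n)}\|_{L_p}^p\ge2^nI_0$. Lemma \ref{L:transfer} now settles case (c), and Theorem \ref{T2} is proved. \qed

\appendix
\section{Interior regularity theory}\label{App}

We use the following known results.

\begin{itemize}
\item[(A1)] (\cite{DY}; see also \cite[Appendix D]{DGY}.) Under Assumption \ref{A}, for $q\in(1,\infty)$ and $h\in L_q((T_1,T_2)\times\bR^{2d})$ with finite $T_1<T_2$, the problem $Lu=h$, $u(T_1,\cdot)=0$ has a unique solution in $S_q$. It satisfies
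$\|u\|_{S_q}+\|(-\Delta_x)^{1/3}u\|_{L_q}\le N\|h\|_{L_q}$.
The solutions for different $q$ coincide.

\item[(A2)] (Cf.\ \cite{PR}.) The embedding $S_q(Q_1)\subset L_q(Q_{1/2})$ is compact. The $S_q(Q_1)$ norm controls $u$ and $\nabla_vu$ in $L_{q_1}(Q_{1/2})$ if $1/q-1/q_1<1/\nu$. If $q>\nu$, then $u$ and $\nabla_vu$ are continuous, and
\begin{equation}\label{morrey}
|u(z)-u(0)-\nabla_vu(0)\cdot v|\le N\|z\|^{2-\nu/q}\|u\|_{S_q(Q_1)},\qquad z\in Q_{1/2}.
\end{equation}
These facts follow from the representation of a cutoff of $u$ by the Kolmogorov kernel, which is homogeneous of degree $2-\nu$.

\item[(A3)] (\cite{PP,GIMV}.) Let $a$ be measurable with $\delta I\le a\le\delta^{-1}I$. Nonnegative weak subsolutions of $Yu=\nabla_v\cdot(a\nabla_vu)$ in $Q_1$ satisfy $\sup_{Q_{1/2}}u\le N\|u\|_{L_q(Q_1)}$ for $q\ge1$. Weak solutions satisfy $\|u\|_{C^{\gamma_0}(Q_{1/2})}\le N\|u\|_{L_2(Q_1)}$ for some $\gamma_0=\gamma_0(d,\delta)>0$.

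\item[(A4)] (\cite[Theorem 1.2]{AEP}.) Suppose that a nonnegative solution of the equation in (A3) vanishes at a point $z_1$ of an open set. Then it vanishes at every point that can be reached from $z_1$, backward in time, along a smooth curve $(t,x(t),\dot x(t))$ in this set.
\end{itemize}

\begin{lemma}\label{L:int}
Let Assumption \ref{A} hold, $1<p_0\le2$, and $p_0\le p<\infty$. If $Lu=h$ and $u,\nabla_vu,h\in L_2(Q_1)$, then
\[
\|u\|_{S_p(Q_{1/2})}\le N\big(\|h\|_{L_p(Q_1)}+\|u\|_{L_{p_0}(Q_1)}\big).
\]
\end{lemma}

\begin{proof}
For a cutoff $\chi$ we have $L(\chi u)\in L_2$. By the energy identity, $\chi u$ coincides with the $S_2$ solution given by (A1). Apply (A1) with $q=p_0$ to a nested sequence of cutoffs, and absorb $\nabla_vu$ by interpolation between $u$ and $D_v^2u$. This proves the case $p=p_0$. Finitely many applications of (A2) and (A1) raise the exponent to $p$.
\end{proof}

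\begin{lemma}\label{L:model}
Let $\bar a(t)$ be measurable with $\delta I\le\bar a\le\delta^{-1}I$.

$(i)$ If $u\in L_1(Q_1)$ solves \eqref{model} in distributions, then $u$, $\partial_tu$, $\nabla_{x,v}u$, and $D_v^2u$ are bounded in $Q_{1/2}$ by $N\|u\|_{L_1(Q_1)}$. In particular,
\[
|u(z)-u(0)-\nabla_vu(0)\cdot v|\le N\|z\|^2\|u\|_{L_1(Q_1)},\qquad z\in Q_{1/2}.
\]

$(ii)$ Let $\hat a=\bar a$ for $x_d>0$ and $\hat a=\sR\bar a\sR$ for $x_d<0$. If $u,\nabla_vu\in L_2(Q_1)$ and $Yu=\nabla_v\cdot(\hat a\nabla_vu)$, then $\|u\|_{S_q(Q_{1/2})}\le N(q)\|u\|_{L_2(Q_1)}$ for all $q<\infty$. By \eqref{morrey}, $u$ is therefore approximated by $u(0)+\nabla_vu(0)\cdot v$ to any order less than $2$.
\end{lemma}

\begin{proof}
$(i)$ The fundamental solution is an explicit Gaussian \cite{BP} whose covariance is comparable to that of the Kolmogorov kernel. Its derivatives in positions and velocities are bounded away from the pole in terms of $d$ and $\delta$. Representing a cutoff of $u$ by this kernel bounds the derivatives in $(x,v)$. The equation then bounds $\partial_tu$.

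$(ii)$ The equation is invariant under the flows of $\partial_{x_i}$ and $t\partial_{x_i}+\partial_{v_i}$, $i<d$. Apply the H\"older estimate of (A3) repeatedly to difference quotients along these flows, as in \cite[Section 5.3]{CC}, and use the energy inequality. It follows that for every product $Z$ of these vector fields, $Zu$ is again a solution, with $Zu$ and $\nabla_vZu$ locally bounded in $L_2$ by $N\|u\|_{L_2(Q_1)}$.

Let $a_0=(\bar a+\sR\bar a\sR)/2$, which depends only on $t$. Then
\[
YZu-a_0^{ij}\partial_{v_iv_j}Zu=2\sgn(x_d)\sum_{i<d}\bar a^{id}\,\partial_{v_d}\big(\partial_{v_i}Zu\big),
\]
and $\partial_{v_i}Z=Z_1-tZ_2$ for two other such products. So if $\nabla_vZu\in L_{q,\rm loc}$ for all $Z$, then Lemma \ref{L:int} gives $Zu\in S_{q,\rm loc}$ for all $Z$. By (A2), the hypothesis then holds with a larger exponent. Starting from $q=2$, we reach any finite $q$ in finitely many steps, with estimates.
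\end{proof}

\begin{thebibliography}{99}

\bibitem{AEP} F. Anceschi, M. Eleuteri, S. Polidoro, \emph{A geometric statement of the Harnack inequality for a degenerate Kolmogorov equation with rough coefficients}, Commun. Contemp. Math. 21 (2019); arXiv:1801.03847.

\bibitem{BP} M. Bramanti, S. Polidoro, \emph{Fundamental solutions for Kolmogorov-Fokker-Planck operators with time-depending measurable coefficients}, Math. Eng. 2 (2020); arXiv:2002.12042.

\bibitem{CC} L. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.

\bibitem{Ca} J. A. Carrillo, \emph{Global weak solutions for the initial-boundary-value problems to the Vlasov-Poisson-Fokker-Planck system}, Math. Methods Appl. Sci. 21 (1998).

\bibitem{DGY} H. Dong, Y. Guo, T. Yastrzhembskiy, \emph{Kinetic Fokker-Planck and Landau equations with specular reflection boundary condition}, Kinet. Relat. Models 15 (2022); arXiv:2111.09840.

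\bibitem{DY} H. Dong, T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations in nondivergence form}, Arch. Ration. Mech. Anal. 245 (2022); arXiv:2107.08568.

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, A. Vasseur, \emph{Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).

\bibitem{GHJO} Y. Guo, H. J. Hwang, J. W. Jang, Z. Ouyang, \emph{The Landau equation with the specular reflection boundary condition}, Arch. Ration. Mech. Anal. 236 (2020).

\bibitem{KW1} K. Kim, M. Weidner, \emph{Sharp regularity near the grazing set for kinetic Fokker-Planck equations}, arXiv:2603.04121.

\bibitem{KW2} K. Kim, M. Weidner, \emph{Kinetic Fokker-Planck equations with Maxwell boundary conditions}, arXiv:2607.20076.

\bibitem{Li} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

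\bibitem{McK} H. P. McKean, \emph{A winding problem for a resonator driven by a white noise}, J. Math. Kyoto Univ. 2 (1963).

\bibitem{Mi} S. Mischler, \emph{Kinetic equations with Maxwell boundary conditions}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{NV} L. Niebel, L. Valentini, \emph{Sharp kinetic trace theory}, arXiv:2607.24708.

\bibitem{OW} Z. Ouyang, L. Wu, \emph{Global well-posedness of Landau equation in bounded domains}, arXiv:2610.40517.

\bibitem{PP} A. Pascucci, S. Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004).

\bibitem{PR} S. Polidoro, M. A. Ragusa, \emph{Sobolev-Morrey spaces related to an ultraparabolic equation}, Manuscripta Math. 96 (1998).

\bibitem{RW} X. Ros-Oton, M. Weidner, \emph{Optimal regularity for kinetic Fokker-Planck equations in domains}, arXiv:2505.11943.

\bibitem{Si} L. Silvestre, \emph{H\"older estimates for kinetic Fokker-Planck equations up to the boundary}, arXiv:2206.12387.

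\bibitem{Va} L. Valentini, \emph{Well-posedness of the Kolmogorov-Fokker-Planck equation on bounded domains}, arXiv:2606.19198.

\bibitem{Zh} Y. Zhu, \emph{Regularity of kinetic Fokker-Planck equations in bounded domains}, arXiv:2206.04536.

\end{thebibliography}

\end{document}
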